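# Exact Dynamic Interval Scheduling in Polylogarithmic Time

Claude

*Autonomous unpublished manuscript*

## Abstract

We give a deterministic data structure that maintains the exact size of a maximum independent set of intervals, under insertions and deletions, in polylogarithmic amortized time. The result extends to interval scheduling on $m$ machines, with amortized update time $O(m^6\log^8 n)$ and query access to an optimal solution.

Polylogarithmic time was known for $(1+\varepsilon)$-approximations and for restricted inputs or updates. The best exact bounds for the general problem, due to Gawrychowski and Pokorski, were $\tilde O(n^{1/3})$ for one machine and $\tilde O(n^{1-1/m})$ for constant $m\ge2$.

Our algorithm is a memoized divide-and-conquer for min-plus matrix products. A single update can change a large part of these matrices. We prove that a whole sequence of updates nevertheless produces few distinct subproblems.

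## 1 Introduction

We study the maximum independent set problem on a changing set of intervals, and ask whether fast updates require giving up optimality. We first recall the problem and what is known about it.

**Interval Scheduling.** Let $S$ be a set of $n$ closed intervals. We write $\alpha_m(S)$ for the largest size of a subset that covers no point more than $m$ times. Equivalently, the subset is a union of $m$ independent sets, that is, a set of jobs that $m$ machines can process. Thus $\alpha_1(S)$ is the size of a maximum independent set.

A greedy algorithm solves the static problem: scan the intervals by increasing right endpoint, and accept each one that keeps the solution feasible [14]. We call its output the *greedy solution*.

**Dynamic Independent Set.** Now let intervals be inserted and deleted. One update may replace $\Omega(n)$ members of the unique optimal solution. For this reason Henzinger, Neumann and Wiese [9] and Bhore, Cardinal, Iacono and Koumoutsos [1] turned to approximation. The latter maintain a $(1+\varepsilon)$-approximate independent set in $O_\varepsilon(\log n)$ worst-case time. Compton, Mitrović and Rubinfeld [5] improved the dependence on $\varepsilon$ and also treated several machines.

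The obstacle above only rules out *listing* the changes. It leaves open whether one can maintain the exact optimum together with query access to an optimal solution.

**Previous Work.** Gavruskin, Khoussainov, Kokho and Liu [7] did this in polylogarithmic time for one machine, provided that no interval contains another. Gawrychowski and Pokorski [8] gave the first sublinear bounds for arbitrary intervals: $\tilde O(n^{1/3})$ amortized time for one machine, and $\tilde O(n^{1-1/m})$ for every constant $m\ge2$. For one machine they also obtained polylogarithmic time when the updates are all insertions or all deletions. To our knowledge, these are the best published bounds.

### 1.1 Our Results

We remove the polynomial dependence on $n$, for every fixed number of machines.

**Theorem 1.1.** *For every $m\ge1$ there is a deterministic data structure that maintains $\alpha_m(S)$ exactly, under insertions and deletions of intervals, in $O(m^6\log^8n)$ amortized time per update. In $O(m^2\log^2 n)$ worst-case time it can*

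1. *return $\alpha_m$ of the intervals contained in a query range $[a,b]$, and*
2. *decide whether a given interval belongs to the greedy solution.*

*It can also return the $j$-th interval of the greedy solution in $O(m^2\log^3n)$ worst-case time.*

Endpoints are accessed only through comparisons. All other work takes place on a RAM with $O(\log n)$-bit words, and the space is $n\cdot(m\log n)^{O(1)}$.

The theorem is new already for $m=1$. The update time is polylogarithmic whenever $m$ is, and it is $n^{o(1)}$ whenever $m=n^{o(1)}$. As an application, Section 4.4 maintains the cost of optimal offline paging under edits to the request sequence.

### 1.2 Other Related Work

**Weights and Higher Dimensions.** With arbitrary weights, exact dynamic interval scheduling needs almost linear time per operation under a hypothesis on minimum-weight cliques [8]. So a result like Theorem 1.1 is not expected there. For squares, disks, fat objects and rectangles the static problem is NP-hard, and dynamic constant-factor approximations appear in [1, 2, 3, 4, 9].

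**Techniques.** We borrow several ideas.

- Caching function calls on uniquely represented data is due to Pugh and Teitelbaum [12].
- Tiskin [13] multiplies unit-Monge matrices by halving the middle index, and we recurse in the same way.
- Cutting and joining staircases goes back to Overmars and van Leeuwen [11].
- Decomposing lifetimes into dyadic periods is standard for offline dynamic algorithms, as in [6]. We use it only in the analysis, and our algorithm is online.

The new ingredient is the bound on the number of distinct subproblems, Lemma 4.2.

## 2 Outline of our Contributions

**Intuition.** A natural plan is to sort the intervals, summarize each consecutive block, and combine the summaries in a balanced tree. The difficulty is that summaries are large and unstable. One short interval can make many long ones irrelevant, and deleting it makes them relevant again. Repeating these two updates changes a large part of a summary every time.

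We do not try to prevent such changes. We show instead that when a large piece of a summary appears, almost all of it is either paid for by earlier updates or has been seen before. It is therefore enough to remember past computations.

**Our Approach.** There are four steps.

1. By duality, $\alpha_m$ is the cost of a cheapest walk that chooses piercing points. A block is summarized by a matrix of walk costs, and summaries combine by the min-plus product. Each matrix is described by $O(m)$ staircases (Section 3.1).
2. The matrix is a folded copy of an infinite periodic Monge matrix. The corners of the staircases correspond to special points of the infinite matrix, and these lie close to an increasing curve. The effect of an update is governed by a constant number of decreasing curves (Section 3.2).
3. An increasing curve and a decreasing curve meet in essentially one place. We prove a version of this statement for all special points that *persist* through a period of time, including those that are hidden for most of it (Section 3.3).
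4. We multiply matrices by recursion on the middle index and cache every call. By step 3, during a period of $q$ updates all but $\tilde O(mq)$ index ranges are *calm*. A calm range presents only $O(m^2)$ different inputs to the recursion. Summing over dyadic periods bounds the number of cache misses (Section 4).

## 3 Static Intervals: The Matrix Approach

Let $N\ge4$ be a power of two, let $[N]=\{0,\dots,N-1\}$, and let $m\le N$. For now, all endpoints are distinct integers in $\{1,\dots,N-2\}$. Section 4.2 removes this assumption.

### 3.1 Definitions and Background

**Fact 3.1.** $\displaystyle \alpha_m(S)=\min_{P\subseteq[N]}\Big(m|P|+\big|\{I\in S: I\cap P=\emptyset\}\big|\Big).$

This is linear programming duality for maximizing $\sum_I x_I$ subject to $0\le x_I\le1$ and $\sum_{I\ni p}x_I\le m$. The incidence matrix of points and intervals is totally unimodular, so both programs have integer optima. No dual variable needs to exceed $1$.

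**Blocks and walks.** A *block* is a possibly empty sequence $B=(I_1,\dots,I_s)$ of intervals. A *walk* from $x$ to $y$ is a sequence $x=z_0,z_1,\dots,z_{s+1}=y$ in $[N]$. It pays $m$ for each *ascent* $z_j<z_{j+1}$, and it pays $1$ for each $1\le j\le s$ with $z_j\notin I_j$. Let $E_B(x,y)$ be the least cost of such a walk. We call $x$ the *row* and $y$ the *column*.

**Lemma 3.2.**

*(a) $E_B$ is nonincreasing in $x$ and nondecreasing in $y$. Two entries in a common row or column differ by at most $m$.*

*(b) For a concatenation $LR$ of blocks, $E_{LR}(x,y)=\min_w\big(E_L(x,w)+E_R(w,y)\big)$.*

*(c) Let $1\le a\le b\le N-2$. Let $B$ list the intervals of $S$ with left endpoint in $[a,b]$, sorted by left endpoint, and let $S'$ consist of those contained in $[a,b]$. Then $\alpha_m(S')=E_B(0,b+1)-m$.*

*Proof.* For (a), note that $x$ affects only the first step of a walk and $y$ only the last. For (b), inserting a value $w$ into a step never lowers its cost, and repeating the previous value leaves the cost unchanged.

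For (c), take an optimal set $P\subseteq[a,b]$ for $S'$ in Fact 3.1. Let $z_j$ be the first point of $P\cup\{b+1\}$ at or after the left endpoint of $I_j$. This walk has at most $|P|+1$ ascents. It pays for $I_j$ only if $I_j$ avoids $P\cup\{b+1\}$, and then $I_j\in S'$. Hence $E_B(0,b+1)\le\alpha_m(S')+m$.

Conversely, take an optimal walk with $q\ge1$ ascents, and cut it at the ascents into $q+1$ nonincreasing runs. The first run is constantly $0$, and the last stays above $b$. So the walk pays for every interval of $S'$ met in these two runs.

In each other run, select $z_j$ for the last index $j$ with $z_j\in I_j$, if there is one. Suppose $i<j$ is in the same run and $z_i\in I_i$. Then $z_j\le z_i$, and $I_i$ starts before $I_j$, so $z_j\in I_i$. Thus at most $q-1$ points pierce all intervals of $S'$ that the walk did not pay for. Fact 3.1 gives $\alpha_m(S')\le E_B(0,b+1)-m$. ∎

The rest of Section 3 holds for arbitrary blocks, sorted or not.

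**Corners.** A triple $(x,y,c)$ has row $x$, column $y$ and *value* $c$. It *dominates* $(x',y',c')$ if $x\le x'$, $y\ge y'$ and $c\le c'$. The *front* of a set of triples consists of the members that no other member dominates. The members of a front that have the same value form a *staircase*: when sorted by row, they increase strictly in both row and column.

The *corners* of $E=E_B$ are the front of $\{(x,y,E(x,y)):x,y\in[N]\}$. By monotonicity, $(x,y)$ carries a corner exactly when

$$\big(x=0\ \text{ or }\ E(x-1,y)>E(x,y)\big)\quad\text{and}\quad\big(y=N-1\ \text{ or }\ E(x,y+1)>E(x,y)\big).$$

Corners with $x=0$ or $y=N-1$ are *boundary corners*. By Lemma 3.2(a), each row or column holds at most $m+1$ corners, and the corners form at most $2m+1$ staircases with values in a range of length $2m$. The entry $E(x,y)$ is the least value of a corner $(x',y',c)$ with $x'\le x$ and $y'\ge y$.

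A corner $(x,z,c)$ of $E_L$ and a corner $(z',y,c')$ of $E_R$ with $z'\le z$ produce the *candidate* $(x,y,c+c')$.

**Lemma 3.3.** *The corners of $E_{LR}$ are the front of the set of candidates.*

*Proof.* Taking $w=z$ in Lemma 3.2(b) shows that every candidate $(x,y,c+c')$ has $E_{LR}(x,y)\le c+c'$. Conversely, fix $x$, $y$ and an optimal $w$. Choose corners dominating $(x,w,E_L(x,w))$ and $(w,y,E_R(w,y))$. They produce a candidate that dominates $(x,y,E_{LR}(x,y))$. So the two sets of triples have the same front. ∎

### 3.2 Unrolling the Walks

The following matrix is used only in the analysis. An *unrolled walk* is a sequence $z_0,\dots,z_{s+1}$ in $\mathbb Z$ of cost

$$\sum_{j=0}^{s}m\,(z_{j+1}-z_j)^+\;+\;\big|\{1\le j\le s:\ z_j\bmod N\notin I_j\}\big|,$$

where $u^+=\max(u,0)$. Let $D(x,y)$ be the least cost of an unrolled walk from $x$ to $y$.

The function $D$ takes nonnegative integer values. It is nonincreasing in $x$ and nondecreasing in $y$, and $D(x+N,y+N)=D(x,y)$. Also $D(x,y)=0$ when $x-y$ is large, since a descending walk can then visit a copy of each interval in turn.

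**Lemma 3.4.** *For integers $x\le x'$ and $y\le y'$,*
$$D(x,y)+D(x',y')\le D(x,y')+D(x',y).\tag{1}$$
*For $\bar x,y\in[N]$,*
$$E(\bar x,y)=\min_{k\in\mathbb Z}\big(D(\bar x+kN,y)+mk\big).\tag{2}$$

*Proof.* For (1), take optimal unrolled walks for the two terms on the right, and replace them by their pointwise minimum and maximum. The total payment for intervals is unchanged. The total cost of the steps does not increase, because $u\mapsto u^+$ is convex.

For (2), write $z_j=\bar z_j+k_jN$ with $\bar z_j\in[N]$, so that $k_0=k$ and $k_{s+1}=0$. Put $u=\bar z_{j+1}-\bar z_j$ and $d=k_j-k_{j+1}$. Distributing the term $mk$ over the steps, step $j$ costs $m\big((u-dN)^++d\big)$. Since $|u|<N$, the minimum of this over integers $d$ is $m$ if $u>0$, and $0$ otherwise. This is the cost of the step from $\bar z_j$ to $\bar z_{j+1}$ in an ordinary walk. ∎

Put $\gamma(x,y)=D(x,y+1)-D(x,y)\ge0$. By (1), $\gamma$ is nonincreasing in $x$. Define the *load*

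$$e(x,y)=D(x,y)-D(x+N,y)=\sum_{w=y-N}^{y-1}\gamma(x,w).\tag{3}$$

The load is nonnegative and nonincreasing in $x$. We call a point $(x,y)\in\mathbb Z\times[N]$

- a *bend* if $D(x-1,y)>D(x,y)$ and $D(x,y+1)>D(x,y)$;
- *light* if $e(x,y)<m$;
- *tight* if it is light and $(x-N,y)$ is not light.

**Lemma 3.5.** *For $\bar x,y\in[N]$ there is exactly one tight point $(x,y)$ with $x\equiv\bar x\pmod N$, and $E(\bar x,y)=D(x,y)+m\lfloor x/N\rfloor$. If this point is a bend, then $(\bar x,y)$ carries a corner. Conversely, if $(\bar x,y)$ carries a corner that is not a boundary corner, then this point is a bend.*

*Proof.* Let $\varphi(k)=D(\bar x+kN,y)+mk$. The difference $\varphi(k+1)-\varphi(k)=m-e(\bar x+kN,y)$ is nondecreasing in $k$. Moreover, $\varphi$ tends to infinity in both directions, because $D(x,y)\ge m(y-x)^+$. So the tight point is unique and corresponds to the largest minimizer of $\varphi$. The formula follows from (2).

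Let $y<N-1$. By (2) and integrality, $E(\bar x,y+1)>E(\bar x,y)$ holds exactly when $\gamma(\bar x+kN,y)>0$ for every minimizer $k$. As $\gamma$ is nonincreasing in its first argument, it is enough to test the largest minimizer.

The same argument applies to the condition $E(\bar x-1,y)>E(\bar x,y)$ for $\bar x>0$. Indeed, increasing $x$ by $N$ has the same effect on $D(x-1,y)-D(x,y)$ as decreasing $y$ by $N$. By (1), this cannot increase the difference. ∎

The next lemma is the sense in which light bends lie near an increasing curve.

**Lemma 3.6.** *Let $(x,y)$ be light. Then fewer than $m$ columns $y'\in[N]$ contain a bend $(x',y')$ such that either $x'\ge x$ and $y'<y$, or $x'\ge x+N$.*

*Proof.* Consider such a bend. If $y'<y$, then $\gamma(x,y')\ge\gamma(x',y')\ge1$. If $y'\ge y$, then $\gamma(x,y'-N)=\gamma(x+N,y')\ge\gamma(x',y')\ge1$. So each such column contributes its own positive term to the sum (3), which is less than $m$. ∎

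We now describe the effect of an update. Order $\mathbb Z^2$ coordinatewise. A *down-set* is a subset of $\mathbb Z^2$ that is closed under decreasing coordinates.

**Lemma 3.7.** *Let $D$ and $D'$ belong to blocks that differ by the insertion or deletion of one interval, and let $\delta=D'-D$. For every integer $X$ there are at most eight down-sets with the following property. For $p\in[X-N,X]\times[0,N]$, both $\delta(p)$ and $\delta(p+(N,0))$ depend only on which of these down-sets contain $p$.*

*Proof.* By symmetry, suppose that an interval $I$ is inserted. Let $f$ and $g$ be the unrolled matrices of the parts of the block before and after it. Then
$$D(x,y)=\min_z\big(f(x,z)+g(z,y)\big),$$
and $D'$ is obtained by adding $1$ to the terms with $z\bmod N\notin I$. Thus $\delta(x,y)=0$ if some minimizer $z$ lies in a copy $I+kN$, and $\delta(x,y)=1$ otherwise.

Let $F_k^-$, $F_k$ and $F_k^+$ be the same minimum restricted to $z$ left of, inside, and right of $I+kN$, respectively. A minimizer lies in $I+kN$ exactly when $F_k\le F_k^-$ and $F_k\le F_k^+$.

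We claim that $F_k^--F_k$ is nondecreasing on $\mathbb Z^2$. Let $p\le p'$, and take optimal values of $z$ for $F_k(p)$ and $F_k^-(p')$. Exchanging them and applying (1) to $f$ and $g$ gives
$$F_k^-(p)+F_k(p')\le F_k(p)+F_k^-(p'),$$
as claimed. Likewise $F_k-F_k^+$ is nondecreasing. So $\delta$ is determined by membership in the down-sets $\{F_k^-<F_k\}$ and $\{F_k\le F_k^+\}$, for $k\in\mathbb Z$.

Each of these two families consists of the translates of one down-set by $k(N,N)$. If the $k$-th member meets the box $[X-N,X+N]\times[0,N]$, then every member from the $(k+2)$-nd on contains the box. So at most two members of each family have nonconstant membership on the box. These at most four down-sets, together with their translates by $(-N,0)$, are as required. ∎

### 3.3 Bends that Persist

A *history* is a sequence of blocks at times $0,\dots,T-1$, where $T\ge2$ is a power of two. It starts with the empty block, and each step inserts one interval, deletes one interval, or does nothing.

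A *period* is a dyadic interval of times, that is, a set $\{i2^h,\dots,(i+1)2^h-1\}$. The periods form a binary tree. The *updates of* a period are the steps between its consecutive times. Similarly, a *range* is a dyadic interval of $[N]$.

For a period $Q$, define

$$A_Q=\{p\in\mathbb Z\times[N]:\ p\text{ is a bend at all times of }Q\text{ and is light at some time of }Q\}.$$

For each column that meets $A_Q$, consider its largest row in $A_Q$. This exists because $D(x,y)=0$ for large $x-y$. Let $X_Q$ be the $m$-th largest of these numbers, counted with multiplicity, or $-\infty$ if there are fewer than $m$ of them.

A column is *exceptional* for $Q$ if it contains a point of $A_Q$ with row above $X_Q$. There are fewer than $m$ exceptional columns. Let $A_Q^*$ be the part of $A_Q$ outside them.

We say that a down-set $\Omega$ *splits* a range $J$ for $Q$ if there are points $p,q\in A_Q$, possibly equal, with columns in $J$, such that
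$$p-(1,0)\in\Omega\qquad\text{and}\qquad q+(0,1)\notin\Omega .$$

**Lemma 3.8.**

*(a) Every $(x,y)\in A_Q^*$ satisfies $X_Q-N<x\le X_Q$. It is tight at every time of $Q$ at which it is light.*

*(b) Among any family of disjoint ranges, a down-set splits at most $m$ for $Q$.*

*Proof.* (a) If $A_Q^*$ is nonempty, then $m$ columns contain points with row at least $X_Q$ that are bends throughout $Q$. By Lemma 3.6, no point with row at most $X_Q-N$ is light at any time of $Q$. This gives $x>X_Q-N$. Since $x\le X_Q$, it also shows that $(x-N,y)$ is never light during $Q$.

(b) Let $J_1<\dots<J_K$ be split, with witnesses $p_i,q_i$. Write $p_K=(x,y)$ and $q_i=(x_i,y_i)$. For $i<K$ we have $y_i+1\le y$. Since $(x-1,y)\in\Omega$ and $(x_i,y_i+1)\notin\Omega$, it follows that $x_i\ge x$. At a time of $Q$ when $p_K$ is light, all the $q_i$ are bends. Lemma 3.6 gives $K-1<m$. ∎

Part (b) is the central point. Different members of $A_Q$ may be light at different times, but they are all bends at the same times, and this suffices for Lemma 3.6.

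The case of a single time will let us merge partial results quickly.

**Lemma 3.9.** *Fix a block and two ranges $J_1<J_2$. Let $Z_i$ be the set of rows of the corners with column in $J_i$. Then $[N]$ can be partitioned into $O(m^2)$ intervals, each of which is a single row or meets at most one of $Z_1$ and $Z_2$.*

*Proof.* View the block as one time $t$ of a history, and take $Q=\{t\}$. Set aside the boundary corners and the corners in exceptional columns. By Lemma 3.5, the others correspond to points of $A_Q^*$, whose rows lie in $(X_Q-N,X_Q]$.

Among these points with column in $J_2$, let $(x,y)$ have the smallest row. (If there is none, skip this step.) By Lemma 3.6, fewer than $m$ columns of $J_1$ contain a bend with row at least $x$. Set aside the corners in those columns too.

The remaining points have rows in $(X_Q-N,x)$ for $J_1$, and in $[x,X_Q]$ for $J_2$. Modulo $N$ these are two disjoint arcs, so three intervals suffice for them. We have set aside $O(m^2)$ corners, and we give each of their rows an interval of its own. ∎

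**Symmetry.** Reverse the order of a block and reflect its intervals by $z\mapsto N-1-z$. This turns $E(x,y)$ into $E(N-1-y,N-1-x)$. It maps histories to histories and ranges to ranges, and it exchanges the rows and columns of corners. So the statements we prove about column ranges also hold for row ranges.

## 4 Dynamization

### 4.1 Algorithm and Data Structures

**Staircases.** We store a staircase, without its value, in a binary trie indexed by row. Each trie node records the first and last pair below it. Nodes are never modified.

Before creating a node, we look it up in a global balanced search tree. A leaf is looked up by its pair, and an internal node by its children. If the node already exists, we reuse it. Equal staircases therefore have the same identifier.

Searching by row or column takes $O(\log N)$ time. We can also restrict a staircase to an interval of rows or columns, and concatenate two consecutive staircases. Each of these creates $O(\log N)$ nodes and takes $O(\log^2N)$ time, as long as the total number of nodes is polynomial in $N$.

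**The main tree.** We use a complete binary tree with leaves $[N]$. The block of a node lists the current intervals whose left endpoints lie below it, in sorted order. Each node stores the corners of its matrix as $O(m)$ staircases. An update recomputes one leaf and then its ancestors.

**Views and keys.** Consider a node whose children have blocks $L$ and $R$, and let $J$ be a range. The *view* of $L$ in $J$ is the set of corners of $E_L$ with column in $J$, with values shifted so that the least is $0$. The view of $R$ is defined in the same way from the corners of $E_R$ with *row* in $J$. The *key* of $J$ consists of $J$ and the two views. It is described by $O(m)$ integers.

**Multiplication.** The procedure $\text{Multiply}(J)$ returns the front of the candidates whose two middle indices $z'\le z$ both lie in $J$. Up to a common shift of values, this front depends only on the key of $J$. By Lemma 3.3, $\text{Multiply}([N])$ returns the corners of $E_{LR}$. All nodes share one cache, kept in a balanced search tree, and the procedure works as follows.

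1. Extract the two views. If one is empty, return the empty set.
2. If the key is in the cache, return the stored answer with its values shifted appropriately.
3. If $|J|=1$, list all $O(m^2)$ candidates. Otherwise, let $J_1<J_2$ be the halves of $J$ and do the following.
   - Compute $O_1=\text{Multiply}(J_1)$ and $O_2=\text{Multiply}(J_2)$.
   - For each value $c$, take the corner of $E_L$ with value $c$, column in $J_2$ and smallest row.
   - For each value $c'$, take the corner of $E_R$ with value $c'$, row in $J_1$ and largest column.
   - List the $O(m^2)$ candidates produced by pairs of these corners.
4. Compute the front of $O_1$, $O_2$ and the listed candidates. Store it in the cache and return it.

A candidate in $J$ that lies in neither half has $z'\in J_1$ and $z\in J_2$, so a listed candidate dominates it. Hence the procedure is correct. A call that reaches step 3 is a *miss*.

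**Lemma 4.1.** *Excluding its recursive calls, a call takes $O(m^3\log^2N)$ time.*

*Proof.* Only step 4 needs an argument. The rows of $O_i$ are rows of corners of $E_L$ with column in $J_i$, and the listed candidates use $O(m)$ rows. By Lemma 3.9, $[N]$ can be cut into $O(m^2)$ intervals of two kinds: single rows, and intervals that meet at most one of $O_1,O_2$ and contain no row of a listed candidate. Taking each interval as long as possible, from left to right, finds a smallest such partition with $O(m)$ searches per interval.

We scan these intervals from left to right. For each of the $O(m)$ possible values $c$, we maintain the largest column $\beta(c)$ of a triple seen so far with value at most $c$.

- Suppose the interval meets only $O_i$. Its triples do not dominate one another. So for each $c$ we keep exactly the part of the staircase of value $c$ whose columns exceed $\beta(c)$. Then we update $\beta$.
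- Suppose the interval is a single row. We go through the values in increasing order. For each $c$ we take the triple with the largest column, keep it if that column exceeds $\beta(c)$, and update $\beta$.

The triples we keep are appended to the output staircases. Each interval needs $O(m)$ trie operations. ∎

**Leaves and initialization.** The corners of the empty block are $(0,N-1,m)$ and the diagonal triples $(z,z,0)$. We build them once, let every node point to them, and run $\text{Multiply}([N])$ once on two empty blocks. This takes $O(Nm^3\log^2N)$ time. It places in the cache the *initial key* of every range.

Now consider a leaf with one interval $I=[\ell,r]$. A walk $(x,z,y)$ has two steps, and we distinguish which of them are ascents. This shows that the corners are the front of the following triples:

- $(z,z,0)$ for $z\in I$, and $(z,z,1)$ for $z\notin I$;
- $(0,r,m)$, $(\ell,N-1,m)$ and $(0,N-1,m+1)$.

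We cut the first group out of the stored diagonal and apply the scan of Lemma 4.1.

### 4.2 Running Time

The analysis rests on the following lemma, which we prove in Section 4.3.

**Lemma 4.2 (Main lemma).** *Let $L$ and $R$ evolve by histories of length $T$. Over all times and all ranges, the number of distinct keys with two nonempty views, other than initial keys, is $O(m^3\,T\log^2T\log N)$.*

*Proof of Theorem 1.1.* **Integer endpoints.** Start from the empty set and perform $U\le N^{O(1)}$ updates. Suppose that $U_v\ge1$ of them fall below an internal node $v$. Pad the histories of its children with idle steps to a common length $O(U_v)$ that is a power of two.

No key causes two misses, and initial keys cause none. By Lemma 4.2, there are $O(m^3U_v\log^3N)$ misses at $v$. Every call at $v$ is one of the $U_v$ top-level calls or is made by a miss. Since $\sum_vU_v=O(U\log N)$, Lemma 4.1 bounds the total time, including initialization, by
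$$O\big((N+U)\,m^6\log^6N\big).$$
Even without the cache, each update makes only $O(N\log N)$ calls. So the trie dictionary and the cache have size polynomial in $N$, as assumed.

**Arbitrary endpoints.** Order equal coordinates by putting left endpoints before right endpoints, and break the remaining ties by insertion time. This preserves all intersections.

We work in phases. A phase that begins with $n_0$ intervals lasts $\lfloor n_0/2\rfloor+1$ updates. It uses a fresh structure with $N=\Theta(n_0+1)$, where the constant is sufficiently large. If $m>N$, we replace $m$ by $N$, which changes no answer.

The endpoints are kept in sorted order in slots $1,\dots,N-2$ of an array, using the list-labeling algorithm of Itai, Konheim and Rodeh [10]. This algorithm performs online insertions into an array that stays at most half full, with $O(N\log^2N)$ moves in total. Deleted endpoints keep their slots until the phase ends. A search tree on the live endpoints locates new endpoints and query coordinates.

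We use slots as coordinates. After each input update, we delete all intervals that had an endpoint moved and reinsert them with their new slots. A phase thus causes $U=O(N\log^2N)$ updates with integer endpoints, including the insertion of its initial intervals. This gives $O(m^6\log^8n)$ amortized time. The space is bounded by the work done in one phase.

**Queries.** By Lemma 3.2(c), a range query asks for one entry $E_B(0,b+1)$. The block $B$ is the concatenation of the blocks of $O(\log N)$ nodes.

We process these nodes from left to right and maintain row $0$ of the product so far. This row is nondecreasing and has at most $m+1$ values, so we store the last column $w$ of each value. We start from $w=0$ with value $0$. To process a node, we find, for each stored $w$ and each staircase of the node, the last corner with row at most $w$. We add the two values and keep the undominated results. This takes $O(m^2)$ searches per node, and $O(m^2\log^2N)$ time in all. The query $[1,N-2]$ gives $\alpha_m(S)$.

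The greedy algorithm is optimal on every prefix of its scan. So it accepts the interval with right endpoint $r$ exactly when the optimum for $[1,r]$ exceeds the optimum for $[1,r-1]$. A binary search on $r$ finds its $j$-th interval. ∎

### 4.3 Proof of the Main Lemma

We first consider the history of $L$ alone. Write $A_Q^*[J]$ for the points of $A_Q^*$ with column in $J$.

**Definition 4.3.** A range $J$ is *calm* in a period $Q$ if the following hold.

1. $J$ does not contain $N-1$, and at no time of $Q$ does it contain the column of a boundary corner.
2. Every point with column in $J$ that is a light bend at some time of $Q$ belongs to $A_Q^*$.
3. For every update of $Q$, the change $\delta$ of $D$ is constant on $A_Q^*[J]$, and it is also constant on $A_Q^*[J]+(N,0)$.

**Lemma 4.4.** *If $J$ is calm in $Q$, then at most $m+1$ different views occur in $J$ during $Q$. If moreover $Q$ is the whole history, then every such view is empty or equal to the view at time $0$.*

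*Proof.* Fix $t\in Q$, and use subscripts for times. By condition 1 and Lemma 3.5, the corners with column in $J$ correspond exactly to the tight bends with column in $J$. By condition 2 and Lemma 3.8(a), these are exactly the points $p\in A_Q^*[J]$ with $e_t(p)<m$. The corner of such a point $p=(x,y)$ has value $D_t(p)+m\lfloor x/N\rfloor$.

Let $t_0$ be the first time of $Q$. By condition 3, neither $D_t(p)-D_{t_0}(p)$ nor $e_t(p)-e_{t_0}(p)$ depends on $p\in A_Q^*[J]$. Views ignore a common shift of values. So the view at time $t$ is determined by a set of the form
$$\{p\in A_Q^*[J]:\ e_{t_0}(p)<\theta_t\}.$$

Each point of $A_Q^*[J]$ has load less than $m$ at some time of $Q$, and all loads are nonnegative at that time. Differences of loads do not change during $Q$. Hence the numbers $e_{t_0}(p)$ differ from one another by less than $m$, and there are at most $m+1$ sets of the form above.

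Now suppose $t_0=0$, so that $D_0(x,y)=m(y-x)^+$. The bends at time $0$ are the points with $x\le y$. Their load is $0$ on the diagonal and at least $m$ elsewhere. By condition 2, $A_Q^*[J]$ contains the diagonal points of $J$. Since loads differ by less than $m$, it contains nothing else. All its points therefore have the same load, and the set above is either all of $A_Q^*[J]$ or empty. ∎

**Lemma 4.5.** *At most $O(m|Q|\log T\log N)$ ranges are not calm in $Q$.*

*Proof.* Each column lies in $\log_2N+1$ ranges. So for conditions 1 and 2 it suffices to bound the number of columns that cause a violation.

*Condition 1.* At each time there are at most $2m+2$ boundary corners. Together with column $N-1$, this gives $O(m|Q|)$ columns.

*Condition 2.* The period $Q$ contains fewer than $2|Q|$ periods. So $O(m|Q|)$ columns are exceptional for one of them.

Let $p\notin A_Q^*$ lie in any other column and be a light bend at a time $t\in Q$. Let $Q'\subseteq Q$ be the largest period containing $t$ throughout which $p$ is a bend. Then $p\in A_{Q'}^*$, and so $Q'\ne Q$.

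By maximality, some update of the parent of $Q'$ changes whether $p$ is a bend. The change $\delta$ of that update is not constant on the three points
$$p-(1,0)\ \le\ p\ \le\ p+(0,1).$$
By Lemma 3.8(a), these points lie in $[X_{Q'}-N,X_{Q'}]\times[0,N]$. Apply Lemma 3.7 with $X=X_{Q'}$. One of its down-sets separates two of the three points, so it contains $p-(1,0)$ but not $p+(0,1)$. This down-set splits the column of $p$ for $Q'$.

For a fixed $Q'$ there are fewer than $2|Q'|$ such updates. Each has at most eight down-sets, and each down-set splits at most $m$ columns by Lemma 3.8(b). Summing $O(m|Q'|)$ over all periods $Q'\subset Q$ gives $O(m|Q|\log T)$ columns.

*Condition 3.* If an update of $Q$ violates this condition, then $A_Q^*[J]$ is nonempty and $X_Q$ is finite. Apply Lemma 3.7 with $X=X_Q$. By Lemma 3.8(a), one of its down-sets contains some $p\in A_Q^*[J]$ and misses some $q\in A_Q^*[J]$. It therefore splits $J$ for $Q$.

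Ranges of equal length are disjoint. By Lemma 3.8(b), each down-set splits at most $m(\log_2N+1)$ ranges. Summing over the updates of $Q$ gives $O(m|Q|\log N)$ ranges. ∎

*Proof of Lemma 4.2.* By the symmetry noted in Section 3.3, the mirror images of Definition 4.3 and Lemmas 4.4 and 4.5 apply to the views of $R$. From now on, call $J$ calm in $Q$ if it is calm for both $L$ and $R$. The bound of Lemma 4.5 still holds. By Lemma 4.4, a range that is calm in $Q$ has at most $(m+1)^2$ different keys during $Q$.

Consider the key of a range $J$ at a time $t$. If $J$ is not calm in $\{t\}$, we count this key individually. By Lemma 4.5, there are $O(mT\log T\log N)$ such pairs $(J,t)$.

Otherwise, let $Q$ be the largest period containing $t$ in which $J$ is calm. If $Q$ is the whole history, then by Lemma 4.4 the key is initial or has an empty view, so it is not counted.

In the remaining case, $J$ is not calm in the parent of $Q$. The periods of any one length partition the history. So by Lemma 4.5, the number of such pairs $(J,Q)$ is at most
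$$\sum_{\text{periods }Q^+}O\big(m|Q^+|\log T\log N\big)=O\big(mT\log^2T\log N\big).$$
Each pair accounts for at most $(m+1)^2$ keys, and the lemma follows. ∎

### 4.4 Paging and Beyond

In offline paging we are given a sequence of $n$ page requests and an initially empty cache of size $k\ge2$. Each requested page must be in the cache when it is served. The goal is to minimize the number of faults.

**Corollary 4.6.** *The minimum number of faults can be maintained exactly, under insertions and deletions of requests at arbitrary positions, in $O(k^6\log^8n)$ amortized time.*

*Proof.* We use the standard interval formulation of paging. A *gap* is the set of positions strictly between two consecutive requests to the same page. Keeping that page in the cache throughout the gap saves one fault. A set of gaps can be kept exactly when every position lies in at most $k-1$ of them. So the optimum is $n$, minus the number of empty gaps, minus $\alpha_{k-1}$ of the nonempty gaps.

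Represent each nonempty gap by its first and last request. An edit changes only the gaps of the edited page around that position, and the gaps that begin or end next to it. These are $O(1)$ gaps. Balanced trees on the sequence, and on the requests to each page, let us find them and perform the required comparisons in $O(\log^2n)$ time. Now apply Theorem 1.1. ∎

We have not optimized the exponents in Theorem 1.1, and the bound is of interest only when $m$ is small compared with $n$. Our analysis is also inherently amortized, since one deletion may expose a long staircase that has never been computed. We leave open whether polylogarithmic worst-case update time is possible.
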